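# Tight simulation from prefix samples: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adar proved that a distribution on $\{0,1\}^n$ can be simulated to expected KL divergence $O(\varepsilon^2)$ with $O(n^2/\varepsilon^2)$ prefix conditional samples per request. He also proved that estimating the masses of most strings requires $\Omega(n^2/\varepsilon^2)$ samples. We give short, self-contained proofs of both theorems. The simulation theorem follows from one second-moment computation, without the chain rule for KL divergence. The lower bound becomes a comparison of two fixed distributions, found by translating a random point of a cube.

## 1. Results and prior work

### Definitions

Let $\mu$ be a distribution on $\{0,1\}^n$, and let $W$ be the set of binary strings of length less than $n$. We view $W$ as the internal nodes of a binary tree. Write $\mu^w$ for $\mu$ conditioned on the prefix $w$, and $\mu(b\mid w)$ for the probability that the next bit after $w$ is $b$. Thus
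$$\mu(x)=\prod_{i=1}^n\mu(x_i\mid x_{<i}).$$
A call to the *prefix oracle* [2] with argument $w$ returns an independent sample from $\mu^w$. Its behaviour is unspecified if $w$ has mass zero. Calls may be adaptive.

We use
$$\mathrm{KL}(P\|Q)=\sum_y P(y)\ln\frac{P(y)}{Q(y)},\qquad 1+\chi^2(P\|Q)=\sum_y\frac{P(y)^2}{Q(y)},$$
with sums over the support of $P$. The following two tasks are those of [1].

A **simulator** is a stateful algorithm that answers requests $\mathsf{Query}(x)$ and $\mathsf{Sample}$. For every $\mu$, its interaction with the user must have the same law as the following process. A random distribution $\hat\mu$ is drawn once. Then each $\mathsf{Query}(x)$ returns $\hat\mu(x)$, and each $\mathsf{Sample}$ returns $(y,\hat\mu(y))$ for a fresh $y\sim\hat\mu$.

An **estimator** receives a string $x$ and oracle access to $\mu$. Call $x$ *good for $\mu$* if the output lies in $(1\pm\varepsilon)\mu(x)$ with probability at least $2/3$. The algorithm is an **$(\varepsilon,c)$-estimator** if, for every $\mu$, the good strings have $\mu$-mass at least $1-c$.

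### The theorems

**Theorem 1 (simulation).** *For all integers $n,m\ge1$, there is a simulator that makes no oracle calls at initialization and at most $nm$ calls per request, and that satisfies, for every $\mu$,*
$$\mathbb E\,\mathrm{KL}(\hat\mu\|\mu)\le \frac nm,\qquad \mathbb E\,\chi^2(\hat\mu\|\mu)\le\Big(1+\frac1m\Big)^n-1.$$

For $0<\varepsilon\le1$, the choice $m=\lceil n/\varepsilon^2\rceil$ gives expected KL divergence at most $\varepsilon^2$ with $O(n^2/\varepsilon^2)$ calls per request. This is the main theorem of [1]. To get divergence at most $\delta$ measured in bits, take $m=\lceil n/(\delta\ln2)\rceil$. (Although [1] defines KL in bits, the Bernoulli inequality used there holds for natural logarithms, so that proof also gives $n/m$ in our units.)

**Theorem 2 (tightness).** *Let $n\ge1$, $\varepsilon>0$ and $c\ge0$, with $2c+8\varepsilon<1$. If an $(\varepsilon,c)$-estimator makes at most $q$ oracle calls, then*
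$$q\ge\frac{n^2}{300\,\varepsilon^2}.$$
*If $q$ bounds only its expected number of calls on each input, then $q\ge n^2/(13000\,\varepsilon^2)$.*

This contains the lower bound of [1], which is stated for $n\ge4.5\cdot10^{16}$, $\varepsilon\le e^{-11}$, $c=e^{-20}$ and success probability $1-e^{-20}$.

### Previous work

Kumar, Meel and Pote [5] estimated masses with a number of calls cubic in $n$. Bhattacharyya et al. [3] estimated the mass of a sampled string with $\tilde O(n^2/\varepsilon^2)$ calls in expectation. Adar [1] proved the $O(n^2/\varepsilon^2)$ simulation theorem and the $\Omega(n^2/\varepsilon^2)$ lower bound. Price, Tian, Xun and Zhu [7] later improved the application to total variation distance estimation. The proofs in [1] are the only earlier proofs of these two theorems that I know.

### What is new

**Simulation.** The algorithm is Adar's. His analysis applies the KL chain rule repeatedly to the random distribution $\hat\mu$. It then separates each node's random weight from its local divergence, and bounds that divergence by a quadratic inequality for Bernoulli distributions. We replace these steps by one product formula and Jensen's inequality. His argument was already short; ours is shorter and also controls the stronger $\chi^2$ divergence.

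The second-moment technique itself is not new. It was used for product estimators by Dyer and Frieze [4] and, for a different estimator in this model, in [5]. The one-node $\chi^2$ computation also appears in [7].

**Lower bound.** This is the larger simplification. The proof in [1] uses:

- an auxiliary tilted distribution;
- Berry–Esseen estimates and three computer-evaluated inequalities;
- a reduction to the coin-mixture problem of Lee and Valiant [6];
- a non-adaptive and then an adaptive lower bound for that problem.

We need none of these. The new ingredient is the translation argument in Step 1 of Section 4. After it, Le Cam's classical two-point method applies (see [8, Chapter 2]), and we prove the instance we need. We retain two ideas from [1]: choose the transition probabilities independently at random, and use the fact that a sample soon leaves any fixed path.

The proofs of Theorems 1 and 2 use nothing beyond the binomial variance and the inequalities of Jensen, Cauchy–Schwarz and Markov.

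## 2. An inequality on trees

**Lemma.** *Let $s\ge1$. Suppose that a finite rooted tree of depth at most $d$ has nonnegative edge weights, and that the weights leaving each node sum to at most $s$. Then the sum, over root-to-leaf paths, of the product of the weights on the path is at most $s^d$.*

*Proof.* For a single node the sum is $1$. Otherwise, by induction, the sum for each subtree of the root is at most $s^{d-1}$. These sums are combined with weights totalling at most $s$. ∎

## 3. Proof of Theorem 1

**The simulator.** For each $w\in W$ of positive mass, imagine a separate batch of $m$ samples from $\mu^w$. Let $\hat\mu(b\mid w)$ be the fraction of the batch whose next bit is $b$. These fractions define a random walk down from the root. The walk never takes an edge with $\mu(b\mid w)=0$, so it stays among prefixes of positive mass. Let $\hat\mu$ be the law of its endpoint, given the batches.

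To answer $\mathsf{Query}(x)$, multiply the fractions along the path to $x$, returning $0$ as soon as a factor is $0$. To answer $\mathsf{Sample}$, run the walk and multiply the fractions along it. Draw each batch when it is first needed, and store it. The batches are independent, so postponing them does not change the law of the interaction. Each request needs at most $n$ batches.

**Its accuracy.** If an edge has true probability $a>0$, its estimate $\hat a$ is distributed as $\mathrm{Bin}(m,a)/m$. Give this edge the weight
$$\frac{\mathbb E\,\hat a^2}{a}=a+\frac{1-a}{m}.$$
The weights leaving a node sum to $1+1/m$ if both edges have positive probability, and to $1$ otherwise. Use independence of the batches, and then apply the Lemma to the tree of prefixes of positive mass:
$$
\mathbb E\sum_{x:\mu(x)>0}\frac{\hat\mu(x)^2}{\mu(x)}
=\sum_{x:\mu(x)>0}\ \prod_{i=1}^n\frac{\mathbb E\,[\hat\mu(x_i\mid x_{<i})^2]}{\mu(x_i\mid x_{<i})}
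\le\Big(1+\frac1m\Big)^n.
$$
This is the $\chi^2$ bound. Its left side equals $\mathbb E[\hat\mu(y)/\mu(y)]$, where we draw $\hat\mu$ and then $y\sim\hat\mu$. By Jensen's inequality,
$$\mathbb E\,\mathrm{KL}(\hat\mu\|\mu)=\mathbb E\ln\frac{\hat\mu(y)}{\mu(y)}\le n\ln\Big(1+\frac1m\Big)\le\frac nm.\qquad∎$$

As in [1], the same simulator works with subcube or interval conditioning, since prefix sets are both subcubes and lexicographic intervals. It also works in any model that allows conditioning on the nodes of a binary partition tree of height $n$: encode each element by its path.

## 4. Proof of Theorem 2

Fix an $(\varepsilon,c)$-estimator and put $\eta=2\varepsilon/n$. Raising every transition probability on the path to $x$ by $\eta$ changes the mass of $x$ noticeably, but is hard to detect. The obstacle is that the estimator might be allowed to fail on $x$ for one of the two distributions. Step 1 removes this obstacle.

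### Step 1. A string that is good for two nearby distributions

Let $B=[\tfrac14,\tfrac34]^W$. For $p\in B$, define $\mu_p$ by $\mu_p(1\mid w)=p_w$, and let $G_p$ be the set of strings that are good for $\mu_p$. For $x\in\{0,1\}^n$, define $v_x\in\mathbb R^W$ by
$$
v_x(w)=\begin{cases}+\eta&\text{if $w1$ is a prefix of $x$},\\-\eta&\text{if $w0$ is a prefix of $x$},\\0&\text{otherwise.}\end{cases}
$$
Adding $v_x$ to $p$ raises each transition probability $a\le3/4$ on the path to $x$ to $a+\eta\ge a(1+4\eta/3)$. So whenever $p$ and $p+v_x$ lie in $B$,
$$\mu_{p+v_x}(x)\ge(1+4\eta/3)^n\mu_p(x)\ge(1+8\varepsilon/3)\,\mu_p(x).\tag{1}$$

**Claim.** *There are $p\in B$ and $x$ such that $p+v_x\in B$ and $x\in G_p\cap G_{p+v_x}$.*

*Proof.* Draw $p$ uniformly from $B$, and then draw $x\sim\mu_p$. There are three ways to fail. (These events are measurable, since the estimator's success probability is a countable sum, over transcripts, of Borel functions of $p$.)

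1. **$x\notin G_p$.** This has probability at most $c$.

2. **$p+v_x\notin B$.** Then some prefix $w\in W$ of $x$ has $p_w$ within $\eta$ of $1/4$ or $3/4$. For a fixed $w$, this condition on $p_w$ has probability at most $4\eta$. It is independent of whether $x$ passes through $w$, which involves only the coordinates above $w$. Since $x$ passes through $n$ nodes of $W$, the total probability is at most $4\eta n=8\varepsilon$.

3. **$p+v_x\in B$ but $x\notin G_{p+v_x}$.** Normalize Lebesgue measure so that $B$ has volume $1$, and put $B_x=B\cap(B-v_x)$. By (1), and then the substitution $r=p+v_x$ for each $x$ separately, the probability is
$$
\begin{aligned}
\sum_x\int_{B_x}\mu_p(x)\,\mathbf 1[x\notin G_{p+v_x}]\,dp
&\le\sum_x\int_{B_x}\mu_{p+v_x}(x)\,\mathbf 1[x\notin G_{p+v_x}]\,dp\\
&\le\int_B\sum_x\mu_r(x)\,\mathbf 1[x\notin G_r]\,dr\ \le\ c.
\end{aligned}
$$

Since $2c+8\varepsilon<1$, some outcome avoids all three events. ∎

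Fix such $p$ and $x$, and write $\mu=\mu_p$ and $\nu=\mu_{p+v_x}$. Since $\varepsilon<1/4$, we have $(1-\varepsilon)(1+8\varepsilon/3)>1+\varepsilon$. By (1), the interval $I=(1\pm\varepsilon)\mu(x)$ is therefore disjoint from $(1\pm\varepsilon)\nu(x)$. As $x$ is good for both distributions, on input $x$ we have
$$\Pr\nolimits_\mu[\text{output}\in I]\ge\tfrac23,\qquad \Pr\nolimits_\nu[\text{output}\in I]\le\tfrac13.\tag{2}$$

### Step 2. One call reveals little

Put $d_w=\chi^2(\mu^w\|\nu^w)$. Unless $w$ is a proper prefix of $x$, we have $\mu^w=\nu^w$ and $d_w=0$.

Suppose that $w$ is a proper prefix of $x$, and let $u$ be the next prefix of $x$. The edge from $w$ to $u$ has probability $a$ under $\mu$ and $a'=a+\eta$ under $\nu$, both in $[\frac14,\frac34]$. Splitting according to the next bit gives
$$
d_w=\frac{a^2}{a'}(1+d_u)+\frac{(1-a)^2}{1-a'}-1
=\frac{\eta^2}{a'(1-a')}+\frac{a^2}{a'}\,d_u
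\le\frac{16}{3}\eta^2+\frac34\,d_u .
$$
By induction upwards from $d_x=0$, every $w$ satisfies
$$d_w\le\kappa,\qquad\text{where }\ \kappa=\frac{64}{3}\eta^2=\frac{256\,\varepsilon^2}{3n^2}.\tag{3}$$

### Step 3. Many calls are needed

Let $E_t$ be the event that the estimator, on input $x$, stops after at most $t$ calls with output in $I$.

Fix its random coins and cut it off if it attempts more than $t$ calls. It becomes a decision tree of depth at most $t$, whose edges are oracle replies. Let $P$ and $Q$ be the laws of the leaf reached under $\mu$ and $\nu$. At a node that calls the oracle on $w$, give the reply $y$ the weight $\mu^w(y)^2/\nu^w(y)$. By (3), the weights leaving a node sum to at most $1+\kappa\le e^\kappa$. Their product along the path to a leaf $\ell$ is $P(\ell)^2/Q(\ell)$. By Cauchy–Schwarz and the Lemma,
$$P(E_t)^2\le Q(E_t)\sum_\ell\frac{P(\ell)^2}{Q(\ell)}\le Q(E_t)\,e^{\kappa t}.$$
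Average over the coins, using Jensen's inequality on the left and (2) on the right:
$$\Pr\nolimits_\mu[E_t]^2\le\tfrac13\,e^{\kappa t}.\tag{4}$$

If the estimator always makes at most $q$ calls, take $t=\lfloor q\rfloor$. Then $\Pr_\mu[E_t]\ge2/3$ by (2), and (4) gives
$$q\ge\frac{\ln(4/3)}{\kappa}\ge\frac{n^2}{300\,\varepsilon^2}.$$

If it makes at most $q$ calls in expectation, take $t=\lfloor24q\rfloor$. By (2) and Markov's inequality, $\Pr_\mu[E_t]\ge\frac23-\frac1{24}=\frac58$. Now (4) gives
$$q\ge\frac{\ln(75/64)}{24\,\kappa}\ge\frac{n^2}{13000\,\varepsilon^2}.\qquad∎$$

## 5. The bounds match for each task

Theorem 1 concerns simulation and Theorem 2 concerns estimation. The following observation connects them. It is not needed for either theorem.

**Proposition 3.** *If a simulator satisfies $\mathbb E\,\mathrm{KL}(\hat\mu\|\mu)\le c^2\varepsilon^2/18$ for every $\mu$, then initializing it and calling $\mathsf{Query}(x)$ is an $(\varepsilon,c)$-estimator.*

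*Proof.* Pinsker's inequality states that $\sum_y|P(y)-Q(y)|\le\sqrt{2\,\mathrm{KL}(P\|Q)}$. With Jensen's inequality it gives $\mathbb E\sum_x|\hat\mu(x)-\mu(x)|\le c\varepsilon/3$. Each string $x$ that is not good contributes at least $\varepsilon\mu(x)/3$ to this expectation. These strings therefore have total mass at most $c$. ∎

Hence, for fixed $0<c<1/2$ and all sufficiently small $\varepsilon$, the complexity of $(\varepsilon,c)$-estimation is $\Theta(n^2/\varepsilon^2)$. Likewise, for small $\delta$, any simulator with expected KL divergence at most $\delta$ needs $\Omega(n^2/\delta)$ prefix samples for its initialization and first query together. This matches Theorem 1.
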